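\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Fout}{F_{\mathrm{out}}}

\title{A Short Proof for Streaming Geometric Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric Steiner forest problem, points of $\{1,\ldots,\Delta\}^2$ come in $k$ colors, and we seek a shortest network that connects each color. Czumaj, Jiang, Krauthgamer, and Vesel\'y showed that one pass over a dynamic stream suffices to estimate the optimum within factor $\alpha_2+\eps$, where $\alpha_2$ is the Steiner ratio, with space and time that grow like $k^3$. Their proof redesigns both an Arora-style dynamic program and a sketch for the minimum spanning tree (MST).

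We give a short proof in which both tools are used unchanged. Our estimate is a sum of MST costs plus the difference between the optima of two small Steiner forest instances, and its analysis consists of two elementary exchange arguments. The dependence on $k$ improves to $k^2$. A standard connectivity sketch then makes it near-linear, matching the known $\Omega(k)$ space lower bound.
\end{abstract}

\section{Introduction}

A dynamic geometric stream, in the model of Indyk~\cite{Indyk04}, inserts and deletes points of the grid $[\Delta]^2=\{1,\ldots,\Delta\}^2$. An algorithm sees each update once, and must estimate the optimum of some problem on the final point set using little memory. A basic success in this model is the $(1+\eps)$-approximation of the MST cost by Frahling, Indyk, and Sohler~\cite{FIS08}.

We consider the \textbf{Steiner Forest Problem (SFP)}. Each point of the multiset $X\subseteq[\Delta]^2$ has one of $k$ colors, which is given with every update. A solution is a network of line segments, free to branch anywhere in the plane, in which any two points of the same color are connected. Let $\OPT$ be the least length of a solution. The case $k=1$ is the Steiner tree problem.

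\paragraph{Background.}
The \emph{Steiner ratio} $\alpha_2$ is the least number such that the MST of any finite planar set is at most $\alpha_2$ times as long as its shortest Steiner tree. It is conjectured to equal $2/\sqrt3$~\cite{GP68} and is at most $1.214$~\cite{CG85}. For $k=1$, the MST sketch therefore gives an $(\alpha_2+\eps)$-approximation. Czumaj, Jiang, Krauthgamer, and Vesel\'y~\cite{CJKV22} achieved this ratio for every $k$, with space and update time $k^3\cdot\poly(\eps^{-1}\log k\log\Delta)$ and query time $k^3\cdot\poly(\log k)\cdot(\eps^{-1}\log\Delta)^{O(\eps^{-2})}$. We know of no other proof of their theorem.

\subsection{Our Results}

We give a simpler proof, which also yields better bounds.

\begin{theorem}\label{thm:main}
For all integers $k,\Delta\ge1$ and all $0<\eps<1/2$, there is a one-pass algorithm for dynamic geometric streams that, with probability $1-1/\poly(k\Delta)$, outputs a number between $\OPT$ and $(\alpha_2+\eps)\OPT$. It has space $k^2\cdot\poly(\eps^{-1}\log(k\Delta))$, update time $\poly(\eps^{-1}\log(k\Delta))$, and query time $k^2\cdot\poly(\log k)\cdot(\eps^{-1}\log\Delta)^{O(\eps^{-2})}$.
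\end{theorem}

The proof uses three known tools, all of which also underlie~\cite{CJKV22}: the MST sketch, sparse recovery, and the offline approximation scheme for SFP. We need only their input-output guarantees. Shifted quadtrees, portals, and the cell property stay inside the offline scheme. The main new components of~\cite{CJKV22}, namely simple squares, approximate compatibility checking, and the analysis of MST subset queries, are not needed at all.

Changing how the colors are stored saves another factor of $k$.

\begin{theorem}\label{thm:linear}
Theorem~\ref{thm:main} holds with $k^2$ replaced by $k$, in both the space and the query time.
\end{theorem}

Any finite approximation needs $\Omega(k)$ bits~\cite{CJKV22}. Thus Theorem~\ref{thm:linear} closes, up to logarithmic factors, the gap between $k$ and $k^2$ that is left open there.

\subsection{Related Work}

Offline, Borradaile, Klein, and Mathieu~\cite{BKM15} extended Arora's method~\cite{Arora98} to SFP, and Bateni and Hajiaghayi~\cite{BH12} simplified the analysis. Bartlmae, J\"unger, and Langetepe~\cite{BJL24} reduce Steiner tree with one zero-cost line to ordinary Steiner tree. Our simulation of a zero-cost forest by closely spaced terminals is in the same spirit. In the distance-query model, Mahabadi and Tarnawski~\cite{MT26} obtain an $O(\log k)$-approximation for metric Steiner forest by a black-box reduction to MST estimation.

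Our streaming techniques are borrowed. Adding up linear MST sketches is an idea of~\cite{CJKV22}, who keep one sketch per color; we keep one per grid cell. Working in the finest grid that has few occupied cells is a standard device, see e.g.~\cite{BBM23,KMMP26}, and so is attaching data to the cells that a sketch recovers, see e.g.~\cite{CFJ22}. Theorem~\ref{thm:linear} uses the graph sketch of Ahn, Guha, and McGregor~\cite{AGM12}. Our contribution is the estimator~\eqref{eq:E} and its analysis.

\section{Technical Overview: Separating Short and Long Connections}

\paragraph{Review of~\cite{CJKV22}.}
That algorithm stops the offline dynamic program at quadtree squares that contain no entire color. It must then find these squares, test which colors meet their cells, and estimate MST costs inside unions of cells, which requires a new analysis of the MST sketch.

\paragraph{Short connections do not depend on the colors.}
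We take the finest grid with $O(k/\eps^3)$ occupied cells, and let $s$ be its side length. Then $k$ edges of length $s/\eps^2$ cost only $O(\eps)\OPT$. A solution has at most $k$ components, so we can afford to connect \emph{all} points that are this close, whatever their colors. These short connections form \emph{clusters}, and we pay for them using MSTs. Sparse recovery gives us an MST sketch of each occupied cell, and hence of any union of cells.

\paragraph{Long connections form a small offline problem.}
It remains to connect the clusters as the colors demand, with travel inside a cluster now free. The offline scheme does not accept free edges, so we simulate them. We place closely spaced terminals along a spanning tree of each cluster and solve the resulting instance twice, with and without the color demands. The difference between the two optima is the price of the long connections.

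\paragraph{Why not just round the input?}
Rounding moves up to $\Theta(k/\eps^3)$ points by about $s$ each, so the total error can be comparable to $\OPT$. Correcting it by a difference of MST costs is problematic too, because the rounded points may benefit from Steiner points that are useless for $X$. Compare the corners of an equilateral triangle with a set that fills two of its sides. The dense terminals and the subtraction remove such spurious savings.

\section{Preliminaries}

A \emph{network} $F$ is a finite union of closed segments and points in the plane, and $w(F)$ is its length. For a graph on points of the plane, $w$ denotes the total length of its edges. We write $\MST(V)$ for the cost of a minimum spanning tree of $V$. All logarithms in our bounds are taken to be at least $1$.

\paragraph{Streaming conventions.}
As usual, the stream is fixed in advance, deletes only points that are present, and holds at most $\poly(k\Delta)$ points at a time. \emph{Space} is the memory maintained along the stream. As in~\cite{CJKV22}, a query also fills temporary dynamic-programming tables, whose size is bounded by the query time.

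\paragraph{Grids.}
We may assume that $\Delta$ is a power of two. For $u\in\{1,2,4,\ldots,\Delta\}$, the \emph{cells of side $u$} are the squares $(iu,(i+1)u]\times(ju,(j+1)u]$ with $i,j\in\ZZ$. A cell is \emph{occupied} if it contains a point of $X$.

\paragraph{Known tools.}
We use the following three results.

\begin{fact}[Offline scheme~\cite{BKM15}]\label{fact:ptas}
Given $n$ pairs of points in the plane and $0<\eps,\delta<1/2$, one can compute in time $n\cdot(\eps^{-1}\log n)^{O(\eps^{-2})}\cdot\log(1/\delta)$ a network that connects every pair and, with probability at least $1-\delta$, has length within factor $1+\eps$ of the minimum.\footnote{Theorem~1.1 of~\cite{BKM15} is stated for fixed $\eps$. The dependence on $\eps$ comes from the number of configurations in their Section~3, which is at most $(\eps^{-1}\log n)^{O(\eps^{-2})}$ per square. The same count is used in~\cite{CJKV22}. One run succeeds with probability $1/2$, and we keep the best of $O(\log(1/\delta))$ runs.}
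\end{fact}

\begin{fact}[MST sketch~\cite{FIS08}]\label{fact:mst}
For $0<\eps,\delta<1/2$ there is a random map $\phi\colon[\Delta]^2\to\ZZ^d$ such that, for every fixed multiset $V\subseteq[\Delta]^2$, the vector $\phi(V):=\sum_{x\in V}\phi(x)$ yields a $(1\pm\eps)$-approximation of $\MST(V)$ with probability at least $1-\delta$. The dimension $d$, the bit lengths of $\phi(x)$ and of the random seed, and the times to evaluate $\phi$ and to decode are all $\poly(\eps^{-1}\log(\Delta/\delta))$.\footnote{This is Theorem~6 of~\cite{FIS08}. The memory of their algorithm consists of additively updated counters, which gives the linear form stated here, as was pointed out in~\cite{CJKV22}.}
\end{fact}

\begin{fact}[Sparse recovery, see e.g.~\cite{CF14}]\label{fact:sparse}
Let $v\in\ZZ^N$ have entries of at most $B$ bits and be given by additive updates, and let $\sigma\ge1$. There is a sketch that, with probability at least $1-\delta$, returns $v$ if it has at most $\sigma$ nonzero entries, and reports failure otherwise. Its update time is $\poly(B\log(N/\delta))$, and its space and decoding time are $\sigma\cdot\poly(B\log(N/\delta))$.
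\end{fact}

\section{Streaming by Reduction: $k^2$ Query Time and Space}\label{sec:alg}

This section proves Theorem~\ref{thm:main}, apart from one geometric lemma that is proved in Section~\ref{sec:geometry}. We assume that $1/\eps$ is an integer, at least $4$, and aim for ratio $\alpha_2+O(\eps)$. Rescaling $\eps$ by a constant then gives the theorem.

\subsection{Offline Algorithm}

\paragraph{Choosing the grid.}
Let $T:=8k/\eps^3$, and let $s$ be the smallest side length for which at most $T$ cells are occupied. If $s=1$, the algorithm will recover the instance exactly, so assume for now that $s>1$. Set
\[
  a:=s/\eps,\qquad b:=s/\eps^2 .
\]

\begin{lemma}\label{lem:scale}
If $s>1$, then $sT\le32\OPT$, and hence $kb\le4\eps\OPT$.
\end{lemma}
\begin{proof}
An optimal solution consists of at most $k$ trees. A tree of length $\ell$ can be traversed by a walk of length $2\ell$. This walk splits into at most $4\ell/s+1$ pieces of length at most $s/2$, and each piece meets at most four cells of side $s/2$. More than $T$ such cells are occupied, so $T<16\OPT/s+4k\le16\OPT/s+T/2$. Finally, $kb=\eps sT/8$.
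\end{proof}

\paragraph{Blocks, clusters, and groups.}
Let $Y$ be the set of centers of the occupied cells of side $s$. The \emph{center of} an input point is the center of its cell, and lies within distance $s$ of it. For $S\subseteq Y$, let $X_S$ be the set of input points whose centers are in $S$.

Run Kruskal's algorithm on $Y$, using only edges of length at most $b$, and let $M$ be the resulting forest. Split $M$ into the edges $M_0$ of length at most $a$ and the remaining edges $M_1$. The components of $(Y,M_0)$ are called \emph{blocks}, and those of $(Y,M)$ are called \emph{clusters}. Thus centers in different blocks are more than $a$ apart, and centers in different clusters are more than $b$ apart.

Separately, link two centers if their cells contain points of a common color. The connected components of this relation are called \emph{groups}. They are all that we need to know about the colors.

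\paragraph{The estimator.}
We pay for the short connections with
\[
  L:=\sum_{\text{blocks }K}\MST(X_K)+w(M_1).
\]
Next, cut each edge of $M$ into $\eps^{-2}$ equal pieces, each of length at most $s$. For a cluster $Q$, let $Z_Q$ consist of $Q$ and the subdivision points on its edges. Consider two Steiner forest instances:
\begin{itemize}
\item $\cI_0$: each set $Z_Q$ must be connected;
\item $\cI_1$: each set $Z_Q$ and each group must be connected.
\end{itemize}
Both can be written using $O(\eps^{-2}|Y|)$ pairs. Let $\tau_0$ and $\tau_1$ be their optimal costs. Our estimator is
\begin{equation}\label{eq:E}
  E:=L+\tau_1-\tau_0 .
\end{equation}

\begin{lemma}\label{lem:main}
If $s>1$, then $(1-O(\eps))\OPT\le E\le(\alpha_2+O(\eps))\OPT$. Moreover, each of $L,\tau_0,\tau_1$ is $O(\OPT)$.
\end{lemma}

\subsection{Recovering the Cells in Streaming}\label{sec:stream}

Let $\delta:=(k\Delta/\eps)^{-c}$ for a large constant $c$, and draw one map $\phi$ as in Fact~\ref{fact:mst}. The \emph{record} of a cell $R$ is the vector
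\[
  \bigl(\phi(X\cap R),\,n_1(R),\ldots,n_k(R)\bigr)\in\ZZ^{d+k},
\]
where $n_i(R)$ counts the points of color $i$ in $R$. For each side length, concatenate the records of all cells into one long vector, and maintain the sketch of Fact~\ref{fact:sparse} for it, with $\sigma:=T(d+k)$ and with randomness independent of $\phi$. An insertion or deletion changes at most $d+1$ coordinates per side length. This is all that the algorithm stores.

The record of an unoccupied cell is zero. So if recovery fails at some side length, more than $T$ cells are occupied there, and if it succeeds, we can count the occupied cells. We therefore learn $s$ and the records of all occupied cells of side $s$. These give $Y$ and the groups. By summation, they also give $\phi(X_K)$ for every block $K$.

\subsection{Proof of Theorem~\ref{thm:main}}

On a query, recover $s$, $Y$, and the groups. If $s=1$, each cell contains a single grid point, so we know the instance and return the length found by Fact~\ref{fact:ptas}. Otherwise, compute $M$, estimate each $\MST(X_K)$ from $\phi(X_K)$, estimate $\tau_0$ and $\tau_1$ by Fact~\ref{fact:ptas}, and substitute these values into~\eqref{eq:E}.

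\paragraph{Error analysis.}
The sets $X_K$ are determined by $X$ and do not depend on $\phi$, so Fact~\ref{fact:mst} applies to each of them. By a union bound, all the recoveries and estimates succeed except with probability $O(T+\log\Delta)\cdot\delta\le1/\poly(k\Delta)$. We then have $L,\tau_0,\tau_1$ within factor $1\pm\eps$. By Lemma~\ref{lem:main}, the computed value is $E\pm O(\eps)\OPT$. After multiplication by a suitable factor $1+O(\eps)$, it lies between $\OPT$ and $(\alpha_2+O(\eps))\OPT$.

\paragraph{Space and time.}
Write $\lambda:=\eps^{-1}\log(k\Delta)$. The update time is $\poly(\lambda)$. The space and the recovery time are $T(d+k)\poly(\lambda)=k^2\poly(\lambda)$. Each center has $O(\eps^{-4})$ other centers within distance $b$, so computing $M$ takes time $k\poly(\lambda)$, as does estimating $L$. The offline instances have $n=O(\eps^{-2}|Y|)$ pairs, where $|Y|\le\min\{T,\Delta^2\}$. Hence $n=O(k/\eps^5)$ and $\log n=O(\log(\Delta/\eps))$, and solving them takes time $k\cdot\poly(\log k)\cdot(\eps^{-1}\log\Delta)^{O(\eps^{-2})}$. \qed

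\section{Proof of Lemma~\ref{lem:main}: Accuracy of the Estimator}\label{sec:geometry}

We identify input points that have the same location. Let $p$ be the number of blocks and $m$ the number of clusters. Note that $4s\le a\le b$, and that moving the endpoints of an edge to their centers changes its length by at most $2s$.

\subsection{Upper Bound}

\paragraph{A forest that keeps clusters together.}
Replace each component of an optimal solution by an MST of its input points. This gives a spanning forest on $X$ with at most $k$ trees and length at most $\alpha_2\OPT$. While two points in different trees have centers that are equal or adjacent in $M$, join them by an edge. This adds fewer than $k$ edges, each of length at most $b+2s\le2b$. By Lemma~\ref{lem:scale}, the resulting forest $H$ satisfies
\[
  w(H)\le(\alpha_2+8\eps)\OPT\le4\OPT .
\]
It has $t\le k$ trees. They span sets $X_{S_1},\ldots,X_{S_t}$, where $S_1,\ldots,S_t$ partition $Y$ and each $S_j$ is both a union of clusters and a union of groups.

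Call an edge of $H$ \emph{external} if the centers of its endpoints are in different blocks, and let $q$ be the number of such edges. Each is longer than $a-2s\ge a/2$, so $q\le2w(H)/a$. They connect the blocks within each $S_j$, so $p\le q+t$. The same argument applies to clusters, with $b$ in place of $a$. Since $t\le k\le\OPT/b$, we obtain
\begin{equation}\label{eq:counts}
  p\le9\OPT/a,\qquad m\le9\OPT/b .
\end{equation}

\paragraph{Exchanging the external edges.}
Choose $p-t$ external edges that connect the blocks within each $S_j$. Move their endpoints to the centers, and call the resulting edge set $J$. Each edge grows by at most $2s$.

Deleting all external edges from $H$ leaves $q+t$ subtrees, each inside some $X_K$. While some $X_K$ contains more than one subtree, two of its points lie in different subtrees and have centers that are equal or adjacent in $M_0$. Join them by an edge, of length at most $a+2s$. After exactly $q+t-p$ such steps, every $X_K$ is spanned by one tree. There are also exactly $q+t-p$ external edges that we did not choose, each longer than $a-2s$. Charging each new edge to one of them gives
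\begin{equation}\label{eq:exchange}
  \sum_K\MST(X_K)+w(J)\le w(H)+4sq\le(1+8\eps)\,w(H).
\end{equation}

\paragraph{Bounding $E$.}
Since $S_j$ is a union of clusters, Kruskal's algorithm extends the edges of $M$ inside $S_j$ to an MST of $S_j$. Let $G$ be the set of edges added in this way, over all $j$. The edges $M_0\cup J$ also form a spanning tree of each $S_j$, so $w(M)+w(G)\le w(M_0)+w(J)$. That is, $w(M_1)+w(G)\le w(J)$.

Adding $G$ to a solution of $\cI_0$ connects each $S_j$, and hence each group. Thus $\tau_1\le\tau_0+w(G)$, and~\eqref{eq:exchange} yields
\[
  E\le L+w(G)\le(1+8\eps)\,w(H)\le(\alpha_2+O(\eps))\OPT .
\]
In particular, $L$ and $w(G)$ are $O(\OPT)$.

To bound $\tau_0$ and $\tau_1$, note that $M_0$ consists of an MST of each block $K$. Moving an MST of $X_K$ to the centers and keeping $|K|-1$ edges that span $K$ shows that $\MST(K)\le\MST(X_K)+2s|K|$. Since $M$ is a solution of $\cI_0$, Lemma~\ref{lem:scale} gives $\tau_0\le w(M)\le L+2sT=O(\OPT)$. Consequently $\tau_1=O(\OPT)$ as well.

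\subsection{Lower Bound}\label{sec:lower}

Let $F$ be an optimal solution of $\cI_1$. For a cluster $Q$, let $U_Q$ be the union of the closed disks of radius $a$ around the points of $Z_Q$, and let $U:=\bigcup_QU_Q$. Split $F$ into the networks $\Fin:=F\cap U$ and $\Fout$, the closure of $F\setminus U$. Then $w(\Fin)+w(\Fout)=\tau_1$.

\paragraph{The inner part almost solves $\cI_0$.}
Call a component of $\Fin$ \emph{long} if its length is at least $a$. There are at most $w(\Fin)/a$ long components. Suppose that two consecutive points $z,z'$ of some $Z_Q$ along an edge of $M$ lie in different components of $\Fin$. Since $F$ connects them, it contains a path from $z$ that leaves $U$. This path first travels distance at least $a$ inside the disk around $z$. So the component of $z$ is long, and likewise that of $z'$.

Starting from $\Fin$, add the segment $zz'$ whenever two consecutive points lie in different components of the current network. Each addition merges two components that contain long components of $\Fin$. Hence there are at most $w(\Fin)/a$ additions, each of length at most $s=\eps a$. The result solves $\cI_0$, so $\tau_0\le(1+\eps)\,w(\Fin)$, and therefore
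\begin{equation}\label{eq:out}
  w(\Fout)\le\tau_1-\tau_0+\eps\tau_1 .
\end{equation}

\paragraph{The outer part almost completes a solution for $X$.}
For a cluster $Q$, let $N_Q$ consist of an MST of $X_K$ for each block $K\subseteq Q$, the edges of $M_1$ in $Q$, and a segment from each endpoint of these edges to an input point in its cell. The network $N_Q$ is connected and contains $X_Q$. Since $M_1$ has fewer than $p$ edges, $\sum_Qw(N_Q)\le L+2sp$. A point of $Z_Q$ either lies on an edge of $M_1$ or is within distance $a/2$ of a center in $Q$. So every point of $U_Q$ is within distance $a+a/2+s\le2a$ of $N_Q$.

Call clusters $Q,Q'$ \emph{neighbors} if $U_Q$ and $U_{Q'}$ intersect, or if both meet the same component of $\Fout$. In either case, two segments of length at most $2a$ join $N_Q$ to $N_{Q'}$, through the common point or through that component. Take $\Fout$ and all the $N_Q$, and add such segments for each edge of a spanning forest of the neighbor graph. These segments cost at most $4am$ in total.

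We claim that the resulting network solves the original instance. Suppose a color occurs in both $X_Q$ and $X_{Q'}$, with $Q\ne Q'$. Then $F$ contains a path from a center in $Q$ to a center in $Q'$. This path is covered by finitely many closed sets, namely the disk unions of the clusters and the components of $\Fout$. As the path is connected, some chain of these sets leads from $U_Q$ to $U_{Q'}$, with consecutive sets intersecting. Distinct components of $\Fout$ are disjoint, so the chain gives a path from $Q$ to $Q'$ in the neighbor graph. This proves the claim.

By~\eqref{eq:counts}, \eqref{eq:out}, and $\tau_1=O(\OPT)$, we conclude that
\[
  \OPT\le L+w(\Fout)+2sp+4am\le E+\eps\tau_1+54\eps\OPT=E+O(\eps)\OPT .
\]
This completes the proof of Lemma~\ref{lem:main}. \qed

\begin{remark*}
Like the algorithm of~\cite{CJKV22}, ours can report which colors to connect together. Partition the colors according to the components of the computed solution of $\cI_1$, and apply the argument of Section~\ref{sec:lower} separately to each component and its clusters. The inner parts together still yield a solution of $\cI_0$. So the Steiner trees of the parts cost at most $E+O(\eps)\OPT$ in total.
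\end{remark*}

\section{Sketching the Groups: Near-Linear Query Time and Space}

The second factor of $k$ in Theorem~\ref{thm:main} comes only from the counters $n_i(R)$, which serve to find the groups. We replace them by the connectivity sketch of~\cite{AGM12}. It uses \emph{$\ell_0$-samplers} (see~\cite{CF14}). These are random linear maps $\Lambda$ on $\ZZ^N$, of polylogarithmic size and update time, such that for any fixed $v$, with probability at least $1-\delta$, the image $\Lambda v$ reveals a nonzero coordinate of $v$ or shows that $v=0$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For each side length, consider the bipartite graph on colors and occupied cells that has an edge $iR$ whenever $n_i(R)>0$. At side $s$, its components give the groups. Assign to each vertex $v$ a vector $f_v$ indexed by color-cell pairs: at coordinate $(i,R)$, the vector $f_i$ has entry $n_i(R)$, the vector $f_R$ has entry $-n_i(R)$, and all others have entry $0$. For a vertex set $A$, the support of $\sum_{v\in A}f_v$ is exactly the set of edges leaving $A$.

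Draw $r:=\lceil\log_2(k+T)\rceil$ independent $\ell_0$-samplers $\Lambda_1,\ldots,\Lambda_r$. Store $\Lambda_jf_i$ explicitly for all $j$ and all colors $i$. In the record of a cell $R$, replace the $k$ counters by $|X\cap R|$ and $\Lambda_1f_R,\ldots,\Lambda_rf_R$. Records are still additive and vanish on unoccupied cells, but they now have only $\poly(\lambda)$ entries, where again $\lambda=\eps^{-1}\log(k\Delta)$. Thus sparse recovery with $\sigma=T\poly(\lambda)$ suffices. The space and recovery time become $k\poly(\lambda)$, and the update time remains $\poly(\lambda)$.

To find the groups at side $s$, start from the partition of the at most $k+T$ vertices into singletons. In round $j$, use $\sum_{v\in A}\Lambda_jf_v$ to find an edge leaving each current part $A$, if there is one, and merge parts along the edges found. The parts in round $j$ do not depend on $\Lambda_j$, so all rounds succeed except with probability $r(k+T)\delta$. In each round, the number of parts within any unfinished component at least halves. Hence $r$ rounds find all components, in time $k\poly(\lambda)$. The rest of the algorithm is unchanged.
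\end{proof}

\section{Conclusions and Future Directions}

Streaming SFP reduces to MST sketching together with two offline computations on $k\poly(1/\eps)$ points. The exponent $O(\eps^{-2})$ in the query time comes only from Fact~\ref{fact:ptas}, so a faster offline scheme would improve it directly. The ratio $\alpha_2$ enters the analysis once, when the optimal solution is replaced by spanning trees. Our method does not address the main question raised in~\cite{CJKV22}, whether ratio $1+\eps$ is achievable in small space, even for $k=1$.

\end{document}
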